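\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\,\mathrm{d}}
\renewcommand{\P}{\mathcal P}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A short proof that the entropic JKO scheme adds linear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

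\begin{document}
\maketitle

\begin{abstract}
The entropic JKO scheme approximates Wasserstein gradient flows by means of the
Schr\"odinger cost. Baradat, Hraivoronska and Santambrogio showed that, when the
ratio of the regularization parameter to the time step tends to $\alpha\geq0$,
the limiting PDE contains an extra term $\frac\alpha2\Delta\rho$. We give a short
and self-contained proof of their theorem. The PDE comes from one Gaussian
integration by parts, and the a priori bounds from the logarithmic Sobolev
inequalities of the heat kernel. The cases $\alpha=0$ and $\alpha>0$ are treated
together, and the additional assumptions on the internal energy previously
required for $\alpha=0$ turn out to be unnecessary.
\end{abstract}

\section{Introduction}

\paragraph*{The entropic JKO scheme.}
Since the work of Jordan, Kinderlehrer and Otto~\cite{JKO}, many diffusion
equations have been solved by repeatedly minimizing an energy $\F$, penalized by
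the squared Wasserstein distance $D^2$ to the previous state.
Peyr\'e~\cite{Peyre} proposed to penalize instead by an entropic transport cost,
for which Sinkhorn-type algorithms are available. With a time step $\tau>0$ and
the Schr\"odinger cost $D_\eps$ of Definition~\ref{def:Sch} below, the scheme
starting from $\rho_0$ reads
\begin{equation}
\label{eq:scheme}
\rho_{n+1}\in\argmin_{\rho\in\P(\T^d)}
\left\{\frac{D_\eps(\rho_n,\rho)^2}{2\tau}+\F(\rho)\right\},\qquad n\geq0.
\end{equation}
Carlier, Duval, Peyr\'e and Schmitzer~\cite{CDPS} proved that the regularization
leaves no trace in the limit if $\eps|\log\eps|=O(\tau^2)$. Baradat, Hraivoronska
and Santambrogio~\cite{BHS} then treated the whole range
$\eps/\tau\to\alpha\in[0,+\infty)$, and found the limiting equation
\begin{equation*}
\partial_t\rho-\Div\Big(\rho\nabla\frac{\delta\F}{\delta\rho}[\rho]\Big)
=\frac\alpha2\Delta\rho .
\end{equation*}
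More recently, Baradat and Cherf~\cite{BC} bounded the distance between the
entropic and the classical schemes in $\R^d$, for energies that are
$\lambda$-convex along generalized geodesics. For such energies this gives
another approach, with a rate, to the case $\alpha=0$. It does not identify the
limit when $\alpha>0$, and we know of no proof of the general result other than
the one in~\cite{BHS}.

\paragraph*{Our contribution.}
The proof in~\cite{BHS} joins consecutive iterates by Schr\"odinger bridges. It
uses three dynamical formulations of $D_\eps$, the existence and uniqueness of
Schr\"odinger potentials, the derivative of $D_\eps^2$ with respect to a
marginal, and evolution equations for the momentum and the kinetic energy along a
bridge. It ends with the strong compactness of the densities, which requires
several cases and, if $\alpha=0$, further assumptions. We need none of these
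ingredients. One step of the scheme is solved directly by a fixed point argument,
and the rest follows from three observations.
\begin{itemize}
\item One step is a weighted Gaussian jump $X\to X+Z$. Writing
$\phi(X+Z)-\phi(X)=Z\cdot\int_0^1\nabla\phi(X+sZ)\D s$ and integrating by parts
in $Z$ gives a discrete weak form of the PDE. The coefficient $\alpha/2$ arises
as $\alpha\int_0^1s\D s$.
\item The logarithmic Sobolev inequality for the heat kernel and its reverse form
give the energy estimate. They also show that the Boltzmann entropy grows by at
most $C\tau$ per step, \emph{however small $\eps/\tau$ is}.
\item With this entropy bound, one can pass to the limit in the nonlinear term by
monotonicity alone, without proving strong convergence of the densities.
\end{itemize}
Beyond basic measure theory, we only use textbook theorems: those of
Schauder--Tychonoff, Dunford--Pettis, Mazur and Rellich, and the Poincar\'e
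inequality.

Several ideas are borrowed. From~\cite{BHS} we keep the use of the heat flow as a
competitor, the form of the energy estimate, and the level set argument in the
first point of Lemma~\ref{lem:pressure}. The product form of one step underlies
the algorithm of~\cite{Peyre} and, for linear energies, the kernel formula
of~\cite{LLO}; fixed point arguments for such systems go back to
Fortet~\cite{Fortet}. The link between logarithmic Sobolev inequalities for heat
kernels and Schr\"odinger bridges is the subject of~\cite{CCG}, and the reverse
inequality plays here the role that the monotonicity of the kinetic energy plays
in~\cite{BHS}. The integration by parts is akin to the inner variations
of~\cite{JKO,CDPS}, but with a vector field depending on both ends of the jump.
The entropy bound is the counterpart of a flow interchange estimate~\cite{MMS}
for the classical scheme. Finally, our last two steps prove an elementary
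nonlinear Aubin--Lions lemma, in the spirit of~\cite{RS,Moussa,ACM}.

\paragraph*{Context and notations.}
As in~\cite{BHS}, the domain is $\T^d=\R^d/\Z^d$, with its Lebesgue measure
$\Leb$ of mass one.
\begin{itemize}
\item The set $\P(\T^d)$ of probability measures carries the topology of weak
convergence, which is compact and is metrized by the $2$-Wasserstein distance
$D$. Measures are identified with their densities when these exist, and
$\int\phi\rho$ is the integral of $\phi$ against $\rho$.
\item The entropy is $H(\rho):=\int\rho\log\rho\geq0$ if $\rho\ll\Leb$, and
$H(\rho):=+\infty$ otherwise. Its sublevel sets are closed and equi-integrable.
\item We write $P_t:=e^{t\Delta/2}$ for the heat semigroup, and $P:=P_\eps$. For
$t>0$, the kernel of $P_t$ is smooth, positive and symmetric.
\end{itemize}

\paragraph*{Outline of the paper.}
Section~\ref{sec:main} contains the definitions and the statement.
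Section~\ref{sec:prelim} recalls two classical inequalities, with their proofs.
The theorem is proved in Section~\ref{sec:proof}.

\section{Key notions and main result}
\label{sec:main}

\subsection{The Schr\"odinger cost}

We work with the same definition as~\cite{BHS}. Its equivalence with the static
problem solved by the Sinkhorn algorithm (see~\cite{GLR}) will not be used.

\begin{Def}
\label{def:Sch}
For $\mu,\nu\in\P(\T^d)$ and $\eps>0$, set
\begin{equation*}
\frac{D_\eps(\mu,\nu)^2}{2}:=\eps H(\mu)+\inf\left\{
\int_0^1\!\!\int\frac{|v|^2}{2}\rho\D t\ \bigg|\
\partial_t\rho+\Div(\rho v)=\frac\eps2\Delta\rho,\
\rho(0)=\mu,\ \rho(1)=\nu\right\},
\end{equation*}
where $\rho\in C([0,1];\P(\T^d))$, $v\in L^2(\rho\D t)$, and the equation is
meant in the sense of distributions.
\end{Def}

In the variables $(\rho,\rho v)$ the action is convex and the constraint is
linear. Hence $\nu\mapsto D_\eps(\mu,\nu)^2$ is convex.

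\subsection{Precise statement of the main result}

The energy is
\begin{equation*}
\F(\rho):=\int\Big\{V\rho+\frac12(W*\rho)\rho+f(\rho)\Big\}
\quad\text{if }\rho\ll\Leb,\qquad\F(\rho):=+\infty\quad\text{otherwise}.
\end{equation*}

\begin{Ass}
\label{ass}
The potentials $V,W$ belong to $C^2(\T^d)$, and $W$ is even. The function
$f:\R_+\to\R\cup\{+\infty\}$ is convex, and $\{f<+\infty\}$ is an interval with
endpoints $0\leq d_-<1<d_+\leq+\infty$. On this interval $f$ is continuous, and
it is $C^3$ on $(d_-,d_+)$. Moreover, $f'$ tends to $-\infty$ at $d_-$ if
$d_->0$, and to $+\infty$ at $d_+$ if $d_+<+\infty$.
\end{Ass}

The pressure is $g(s):=sf'(s)-f(s)$, for $s\in(d_-,d_+)$. Since
$g'(s)=sf''(s)\geq0$, it extends to a continuous nondecreasing map from
$[d_-,d_+]$ to $[-\infty,+\infty]$.

\begin{Thm}
\label{thm:main}
Suppose that Assumption~\ref{ass} holds, and that $\rho_0\in\P(\T^d)$ has finite
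energy and finite entropy. Let $\tau_k,\eps_k>0$ satisfy $\tau_k\to0$ and
$\alpha_k:=\eps_k/\tau_k\to\alpha\in[0,+\infty)$. For each $k$, let
$(\rho^k_n)_{n\geq0}$ be any solution of~\eqref{eq:scheme} with parameters
$(\tau_k,\eps_k)$ starting from $\rho_0$, and set
$\bar\rho^k(t):=\rho^k_{\lceil t/\tau_k\rceil}$. Fix $T>0$.
\begin{enumerate}
\item Every subsequence of $(\bar\rho^k)$ has a further subsequence which
converges for $D$, uniformly on $[0,T]$. All the limits are in
$C([0,T];\P(\T^d))$.
\item Each $\bar\rho^k(t)$ has a density,
$g(\bar\rho^k)\in L^1([0,T]\times\T^d)$, and in
$\mathcal D'((0,T)\times\T^d)$,
\begin{equation}
\label{eq:residual}
\partial_t\bar\rho^k-\Div\big(\bar\rho^k(\nabla V+\nabla W*\bar\rho^k)\big)
-\Delta g(\bar\rho^k)-\frac{\alpha_k}2\Delta\bar\rho^k
\underset{k\to+\infty}{\longrightarrow}0 .
\end{equation}
\item If $\rho$ is a limit as in the first point, then $\rho(t)$ has a density
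for every $t$, $g(\rho)\in L^1([0,T]\times\T^d)$, and $\rho$ is a distributional
solution of
\begin{equation}
\label{eq:PDE}
\partial_t\rho-\Div\big(\rho(\nabla V+\nabla W*\rho)\big)
=\Delta g(\rho)+\frac\alpha2\Delta\rho,\qquad\rho(0)=\rho_0 .
\end{equation}
\end{enumerate}
\end{Thm}

\begin{Rem}
This contains \cite[Theorem~2.9]{BHS}. There, when $\alpha=0$, the third point
also requires growth and endpoint conditions on $f$
\cite[Assumption~2.7]{BHS}, which we do not impose.

The evenness of $W$ is implicit in~\cite{BHS}, where the first variation of $\F$
is taken to be $V+W*\rho+f'(\rho)$. It does not restrict the class of energies:
$\F$, and hence the scheme, only depends on the even part of $W$, so for a
general $W$ it is the even part that has to appear in~\eqref{eq:residual}
and~\eqref{eq:PDE}.
\end{Rem}

\section{Preliminaries on the Schr\"odinger cost and the heat flow}
\label{sec:prelim}

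Apart from convexity, the following proposition is all we need to know about
$D_\eps$. It is the easy half of the duality theory for the Schr\"odinger problem
(see~\cite{Leonard,GLR}).

\begin{Prop}
\label{prop:verif}
Let $\mu,\nu\in\P(\T^d)$ with $H(\mu)<+\infty$, and let $b\in C^2(\T^d)$ be
positive. Then
\begin{equation}
\label{eq:verif}
\frac{D_\eps(\mu,\nu)^2}{2\eps}\geq H(\mu)+\int\nu\log b-\int\mu\log Pb,
\end{equation}
with equality if and only if $\nu=b\,P(\mu/Pb)$.
\end{Prop}

\begin{proof}
The function $\varphi(t):=\eps\log P_{\eps(1-t)}b$ is $C^1$ in time and $C^2$ in
space on $[0,1]\times\T^d$, and solves
$\partial_t\varphi+\frac\eps2\Delta\varphi=-\frac12|\nabla\varphi|^2$. Using it
as a test function for a competitor $(\rho,v)$ in Definition~\ref{def:Sch}, we
get
\begin{equation*}
\eps\int\nu\log b-\eps\int\mu\log Pb
=\int_0^1\!\!\int\Big(v\cdot\nabla\varphi-\frac{|\nabla\varphi|^2}2\Big)\rho\D t
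\leq\int_0^1\!\!\int\frac{|v|^2}2\rho\D t ,
\end{equation*}
with equality if $v=\nabla\varphi$. This gives~\eqref{eq:verif}.

If $\nu=b\,Pa$ with $a:=\mu/Pb$, then $\rho(t):=(P_{\eps t}a)(P_{\eps(1-t)}b)$ is
an $L^1$-continuous curve of probability densities from $\mu$ to $\nu$. By the
Leibniz rule, $\partial_t\rho+\Div(\rho\nabla\varphi)=\frac\eps2\Delta\rho$ for
$0<t<1$. So $(\rho,\nabla\varphi)$ is a competitor and~\eqref{eq:verif} is an
equality.

Conversely, in case of equality, $b$ maximizes the right-hand side
of~\eqref{eq:verif}. Replacing $b$ by $be^{s\phi}$, with $\phi$ smooth, and
differentiating at $s=0$, we find
$\int\phi\nu=\int\mu\,P(b\phi)/Pb=\int\phi\,b\,P(\mu/Pb)$.
\end{proof}

Next come the logarithmic Sobolev inequality for the heat kernel and its reverse
form, with their usual semigroup proof \cite[Section~5.5]{BGL}. Set
\begin{equation*}
\Ent(u):=P(u\log u)-Pu\log Pu,\qquad I(u):=\frac{|\nabla u|^2}{u}.
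\end{equation*}

\begin{Prop}
\label{prop:LSI}
If $u\in C^2(\T^d)$ is positive, then at every point of $\T^d$,
\begin{equation*}
\frac\eps2\,I(Pu)\leq\Ent(u)\leq\frac\eps2\,PI(u).
\end{equation*}
The first inequality also holds for every nonzero $u\geq0$ with
$u\log u\in L^1(\T^d)$.
\end{Prop}

\begin{proof}
Let $u_s:=P_{\eps-s}u$. The derivative of $s\mapsto P_s(u_s\log u_s)$ is
$\frac12P_sI(u_s)$, so that $\Ent(u)=\frac12\int_0^\eps P_sI(u_s)\D s$. As $P_t$
commutes with $\nabla$, the Cauchy--Schwarz inequality gives
$I(P_th)\leq P_tI(h)$ for every positive $h\in C^1$. Therefore
$I(Pu)\leq P_sI(u_s)\leq PI(u)$, and both inequalities follow. For the last
claim, apply the first inequality to $P_\delta u$, use Jensen's inequality
$P_\delta u\log P_\delta u\leq P_\delta(u\log u)$, and let $\delta\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We write $\tau,\eps$ for $\tau_k,\eps_k$, so that $\eps=\alpha_k\tau$. Constants
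$C$ only depend on $d,V,W,f,\rho_0,T$, $\sup_k\tau_k$ and $\sup_k\alpha_k$.

Steps 1 to 3 concern a single iteration. In these steps, $\mu\in\P(\T^d)$ has
finite energy and entropy, $\nu$ is any minimizer of
\begin{equation*}
J(\rho):=\frac{D_\eps(\mu,\rho)^2}{2\tau}+\F(\rho),
\end{equation*}
and $U:=V+W*\nu$. Note that $\|U\|_{C^2}\leq C$. In Step~4 we sum over the
iterations and obtain the first two points of the theorem. The third point is
proved in Steps 5 and 6.

\bigskip

\noindent\underline{Step 1}. The form of the minimizer.

We claim that $\nu$ has a $C^2$ density with values in $(d_-,d_+)$, and that
there are a positive $b\in C^2(\T^d)$, a nonnegative $a\in L^1(\T^d)$ and
$c\in\R$ such that
\begin{equation}
\label{eq:system}
\mu=a\,Pb,\qquad\nu=b\,Pa,\qquad\alpha_k\log b=c-U-f'(\nu).
\end{equation}
In particular, $\nu$ has finite energy and entropy, so that by induction Steps 1
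to 3 apply to every iteration of the scheme.

We first construct a solution $(a,b,\tilde\nu,c)$ of~\eqref{eq:system}, the
function $U$ being kept fixed. By Assumption~\ref{ass},
$\Lambda:=f'+\alpha_k\log$ is an increasing $C^2$ diffeomorphism from $(d_-,d_+)$
onto $\R$. For $m\in\P(\T^d)$, define
\begin{equation*}
\nu_m:=\Lambda^{-1}\big(\alpha_k\log Pm-U+c_m\big),\qquad
b_m:=\frac{\nu_m}{Pm},\qquad S(m):=\lambda_m\frac{\mu}{Pb_m},
\end{equation*}
where the constants $c_m$ and $\lambda_m$ are such that $\nu_m$ and $S(m)$ have
mass one. The constant $c_m$ exists and is unique because $d_-<1<d_+$, and by
monotonicity $|c_m-c_{m'}|\leq\alpha_k\|\log Pm-\log Pm'\|_\infty$. As
$m\mapsto\log Pm$ is continuous from $\P(\T^d)$ to $C(\T^d)$, the map $S$ is
continuous from the compact convex set $\P(\T^d)$ to itself. By the
Schauder--Tychonoff theorem, it has a fixed point $a$. Put $b:=b_a$,
$\tilde\nu:=\nu_a$ and $c:=c_a$. Then $b$ and $\tilde\nu$ are $C^2$, and
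$\lambda_a=\int a\,Pb=\int b\,Pa=1$. So~\eqref{eq:system} holds with $\tilde\nu$
in place of $\nu$.

It remains to see that $\nu=\tilde\nu$. By Proposition~\ref{prop:verif},
$J(\tilde\nu)$ is finite, hence so is $J(\nu)$, and $\nu$ has a density. On
probability densities, consider the convex functional
\begin{align*}
G(\rho)&:=\frac{D_\eps(\mu,\rho)^2}{2\tau}+\int\big\{U\rho+f(\rho)\big\}\\
&\phantom{:}=c+\alpha_k\left[\frac{D_\eps(\mu,\rho)^2}{2\eps}-\int\rho\log b\right]
+\left[\int\big\{f(\rho)-f'(\tilde\nu)\rho\big\}\right].
\end{align*}
By Proposition~\ref{prop:verif}, $\tilde\nu$ is the only minimizer of the first
bracket. It also minimizes the second one, since $f$ is convex. So it is the only
minimizer of $G$. On the other hand, $W$ being even, $J(\rho)-G(\rho)$ equals
$\frac12\int(\rho-\nu)\,W*(\rho-\nu)$ plus a constant. Thus, for $s\in(0,1)$,
\begin{equation*}
0\leq J\big(\nu+s(\tilde\nu-\nu)\big)-J(\nu)
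\leq s\big(G(\tilde\nu)-G(\nu)\big)+Cs^2 .
\end{equation*}
Dividing by $s$ and letting $s\to0$ gives $G(\nu)\leq G(\tilde\nu)$, whence
$\nu=\tilde\nu$.

\bigskip

\noindent\underline{Step 2}. Entropy and energy estimates.

Let $\|\cdot\|_\nu$ be the norm of $L^2(\nu)$. Using~\eqref{eq:system}, we
introduce the two velocities
\begin{equation*}
v:=\alpha_k\nabla\log b=-\nabla U-f''(\nu)\nabla\nu,\qquad
w:=-\alpha_k\nabla\log Pa=v-\alpha_k\frac{\nabla\nu}{\nu}.
\end{equation*}
The aim of this step is to prove
\begin{gather}
\label{eq:entropy}H(\nu)\leq H(\mu)+C\tau,\\
\label{eq:energy}\frac\tau2\|v\|_\nu^2\leq
(\F+\alpha_kH)(\mu)-(\F+\alpha_kH)(\nu)+C\tau .
\end{gather}
Since $Pb$ is bounded from above and away from zero, $a\log a\in L^1$. By the
symmetry of $P$,
\begin{equation*}
A:=\int a\Ent(b)=\int\nu\log b-\int\mu\log Pb,\qquad
B:=\int b\Ent(a)=\int\mu\log a-\int\nu\log Pa .
\end{equation*}
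Subtracting these identities, and applying Proposition~\ref{prop:LSI} to $b$ and
to $a$, we obtain
\begin{equation}
\label{eq:AB}
A-B=H(\nu)-H(\mu),\qquad\alpha_kA\leq\frac\tau2\|v\|_\nu^2,\qquad
\alpha_kB\geq\frac\tau2\|w\|_\nu^2 .
\end{equation}
Estimate~\eqref{eq:entropy} follows by expanding the square:
\begin{equation*}
H(\nu)-H(\mu)\leq\frac{\tau}{2\alpha_k}\big(\|v\|_\nu^2-\|w\|_\nu^2\big)
\leq\tau\int v\cdot\nabla\nu
=\tau\int\big\{\nu\Delta U-f''(\nu)|\nabla\nu|^2\big\}\leq C\tau .
\end{equation*}

For~\eqref{eq:energy}, we compare $\nu$ with $P\mu$, following~\cite{BHS}. The
equality case of Proposition~\ref{prop:verif}, for $b$ and for the constant
function $1$, gives
\begin{equation*}
J(\nu)=\alpha_kH(\mu)+\alpha_kA+\F(\nu),\qquad J(P\mu)=\alpha_kH(\mu)+\F(P\mu).
\end{equation*}
Moreover $\int f(P\mu)\leq\int f(\mu)$ by Jensen's inequality, so that
\begin{equation*}
\F(P\mu)-\F(\mu)\leq\|P_\eps V-V\|_\infty+\frac12\|P_{2\eps}W-W\|_\infty
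\leq C\tau .
\end{equation*}
Hence $J(\nu)\leq J(P\mu)$ yields $\alpha_kA\leq\F(\mu)-\F(\nu)+C\tau$. Together
with the first and third relations in~\eqref{eq:AB}, this
proves~\eqref{eq:energy} with $w$ in place of $v$. Finally, since $f''\geq0$, at
each point $v$ lies on the segment between $-\nabla U$ and $w$. So
$|v|^2\leq|w|^2+C$, and~\eqref{eq:energy} follows.

\bigskip

\noindent\underline{Step 3}. A Gaussian integration by parts.

Let $(X,Z)$ be a random variable in $\T^d\times\R^d$ with density
\begin{equation*}
q(x,z):=a(x)\,b(x+z)\,(2\pi\eps)^{-d/2}e^{-|z|^2/(2\eps)} .
\end{equation*}
By~\eqref{eq:system}, $X$ has law $\mu$ and $Y:=X+Z\in\T^d$ has law $\nu$. We
have $\eps\nabla_zq=(\tau v(x+z)-z)\,q$. Therefore, for any $C^1$ vector field
$\xi(x,z)$ with bounded derivatives, an integration by parts in $z$ gives
\begin{equation}
\label{eq:IBP}
\E\big[Z\cdot\xi(X,Z)\big]
=\E\big[\tau\,v(Y)\cdot\xi(X,Z)+\eps\Div_z\xi(X,Z)\big].
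\end{equation}
With $\xi=z$, this reads $\E|Z|^2=\tau\E[v(Y)\cdot Z]+d\eps$, and Young's
inequality gives
\begin{equation}
\label{eq:moment}
\E|Z|^2\leq\tau^2\|v\|_\nu^2+2d\eps\leq C\tau\big(1+\|v\|_\nu^2\big).
\end{equation}
Now let $\phi\in C^2(\T^d)$ and $\xi:=\int_0^1\nabla\phi(x+sz)\D s$. Then
$Z\cdot\xi(X,Z)=\phi(Y)-\phi(X)$, and~\eqref{eq:IBP} becomes the key identity of
the proof:
\begin{equation}
\label{eq:key}
\int\phi\,(\nu-\mu)=\tau\int_0^1
\E\Big[v(Y)\cdot\nabla\phi(X+sZ)+\alpha_k\,s\,\Delta\phi(X+sZ)\Big]\D s .
\end{equation}
If $\phi\in C^3$, replacing $X+sZ$ by $Y$ changes the right-hand side by at most
$C\tau\|\phi\|_{C^3}\E[|Z|(1+|v(Y)|)]$. By~\eqref{eq:moment} and the
Cauchy--Schwarz inequality, we conclude that
\begin{equation}
\label{eq:consistency}
\left|\int\phi\,(\nu-\mu)
-\tau\int\Big(v\cdot\nabla\phi+\frac{\alpha_k}2\Delta\phi\Big)\nu\right|
\leq C\|\phi\|_{C^3}\,\tau^{3/2}\big(1+\|v\|_\nu^2\big).
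\end{equation}

\bigskip

\noindent\underline{Step 4}. Compactness and distributional convergence.

For $n\geq1$, let $v^k_n$ be the field $v$ associated with
$(\mu,\nu)=(\rho^k_{n-1},\rho^k_n)$. Put
$\bar v^k(t):=v^k_{\lceil t/\tau\rceil}$ and $N:=\lceil T/\tau\rceil$. We
sum~\eqref{eq:entropy} and~\eqref{eq:energy} over the iterations. As $H\geq0$ and
$\F\geq f(1)-\|V\|_\infty-\|W\|_\infty$, we get
\begin{equation}
\label{eq:bounds}
\max_{0\leq n\leq N}H(\rho^k_n)\leq C,\qquad
\sum_{n=1}^N\tau\Big(1+\int|v^k_n|^2\rho^k_n\Big)\leq C .
\end{equation}

Let $D_*(\mu,\nu):=\sup\{\int\phi\,(\nu-\mu):\|\phi\|_{C^2}\leq1\}$. This
distance induces the same compact topology on $\P(\T^d)$ as $D$, so the two are
uniformly equivalent. By~\eqref{eq:key},
$D_*(\rho^k_{n-1},\rho^k_n)\leq C\tau(1+\|v^k_n\|_{\rho^k_n})$. The
Cauchy--Schwarz inequality and~\eqref{eq:bounds} then give
\begin{equation*}
D_*\big(\bar\rho^k(s),\bar\rho^k(t)\big)\leq C\sqrt{|t-s|+\tau_k},
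\qquad s,t\in[0,T].
\end{equation*}
From any subsequence, we can extract one that converges at all rational times. By
this estimate, it is uniformly Cauchy on $[0,T]$ and its limit is continuous.
This is the first point of the theorem.

By Step~1, for $t>0$, $\bar\rho^k(t)$ is one of finitely many $C^2$ functions
with values in $(d_-,d_+)$. Hence $g(\bar\rho^k)$ is bounded on
$(0,T]\times\T^d$ for each $k$. Since $g'(s)=sf''(s)$, we also have
\begin{equation}
\label{eq:flux}
\bar\rho^k\bar v^k=-\bar\rho^k(\nabla V+\nabla W*\bar\rho^k)-\nabla g(\bar\rho^k).
\end{equation}
Take $\phi\in C_c^\infty((0,T)\times\T^d)$, extended by zero. A summation by
parts, followed by~\eqref{eq:consistency} and~\eqref{eq:bounds}, gives
\begin{align*}
-\int_0^T\!\!\int\bar\rho^k\,\partial_t\phi\D t
&=\sum_{n=1}^N\int\phi\big((n-1)\tau\big)\,(\rho^k_n-\rho^k_{n-1})\\
&=\int_0^T\!\!\int\Big(\bar v^k\cdot\nabla\phi+\frac{\alpha_k}2\Delta\phi\Big)
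\bar\rho^k\D t+O(\sqrt{\tau_k}).
\end{align*}
In the second line we also replaced $\phi((n-1)\tau)$ by $\phi(t)$ for
$t\in((n-1)\tau,n\tau]$, at a total cost $O(\tau_k)$ by~\eqref{eq:bounds}. In
view of~\eqref{eq:flux}, this proves~\eqref{eq:residual}, and hence the second
point.

\bigskip

\noindent\underline{Step 5}. A lemma on the pressure at fixed time.

Let $\mathcal A$ be the set of $C^1$ probability densities with values in
$(d_-,d_+)$ whose entropy is at most the constant in~\eqref{eq:bounds}. This set
is equi-integrable, and it contains $\bar\rho^k(t)$ for all $k$ and all
$t\in(0,T]$. From now on, $\|\cdot\|_1$ is the norm of $L^1(\T^d)$.

\begin{Lem}
\label{lem:pressure}
\begin{enumerate}
\item Every $\mu\in\mathcal A$ satisfies
$\|g(\mu)\|_1\leq C(1+\|\nabla g(\mu)\|_1)$.
\item If $\mu_j\in\mathcal A$, $\mu_j\to\mu$ in $\P(\T^d)$ and
$\sup_j\|\nabla g(\mu_j)\|_1<+\infty$, then $\mu$ has a density with values in
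$[d_-,d_+]$, and $g(\mu_j)\to g(\mu)$ in $L^1(\T^d)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix $d_-<s_-<1<s_+<d_+$. As $\mu$ has mass one, $\Leb(\mu\leq s_+)\geq1-1/s_+$
and $\int_{\{\mu\geq s_-\}}\mu\geq1-s_-$. By equi-integrability, both
$\{\mu\leq s_+\}$ and $\{\mu\geq s_-\}$ therefore have Lebesgue measure at least
some $\eta>0$ independent of $\mu\in\mathcal A$. Let $m:=\int g(\mu)$.
Integrating $|g(\mu)-m|$ over these two sets and using the Poincar\'e inequality,
we find
\begin{equation*}
\eta\max\big\{m-g(s_+),\,g(s_-)-m\big\}\leq\|g(\mu)-m\|_1
\leq C\|\nabla g(\mu)\|_1 .
\end{equation*}
This bounds $|m|$, and the first point follows.

In the second point, $(g(\mu_j))$ is thus bounded in $W^{1,1}(\T^d)$, and so
precompact in $L^1(\T^d)$ by Rellich's theorem. It suffices to show that if a
subsequence converges to $p$ in $L^1$ and almost everywhere, then $p=g(\mu)$. By
the Dunford--Pettis theorem, $\mu_j\to\mu$ weakly in $L^1$. By Mazur's lemma,
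$\mu$ is then an almost everywhere limit of convex combinations of arbitrarily
late terms of the subsequence. Along this subsequence we thus have
\begin{equation*}
d_-\leq\liminf_j\mu_j\leq\mu\leq\limsup_j\mu_j\leq d_+\qquad\text{a.e.}
\end{equation*}
Applying $g$, which is continuous and nondecreasing on $[d_-,d_+]$, we get
$p\leq g(\mu)\leq p$ a.e.
\end{proof}

\bigskip

\noindent\underline{Step 6}. Passing to the limit.

Consider a subsequence, not relabeled, which converges uniformly to $\rho$. Then
$\rho(0)=\rho_0$, and $H(\rho(t))\leq C$ by~\eqref{eq:bounds}, so each $\rho(t)$
has a density. Since $\nabla W*\bar\rho^k\to\nabla W*\rho$ uniformly, all the
terms of~\eqref{eq:residual} other than $\Delta g(\bar\rho^k)$ converge to their
counterparts in~\eqref{eq:PDE}. It remains to prove that $g(\rho)$ is integrable
and that
\begin{equation*}
e_k(t):=\|g(\bar\rho^k(t))-g(\rho(t))\|_1
\end{equation*}
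tends to $0$ in $L^1(0,T)$.

Let $M_k(t):=\|\nabla g(\bar\rho^k(t))\|_1$. By~\eqref{eq:flux},
$M_k(t)\leq C+\|\bar v^k(t)\|_{\bar\rho^k(t)}$, so $(M_k)$ is bounded in
$L^2(0,T)$ by~\eqref{eq:bounds}. By Fatou's lemma, $M:=\liminf_kM_k$ is in
$L^2(0,T)$. For each $t>0$ such that $M(t)<+\infty$, apply
Lemma~\ref{lem:pressure} along a subsequence achieving this lower limit. It shows
that $g(\rho(t))$ is well defined and that $\|g(\rho(t))\|_1\leq C(1+M(t))$. In
particular,
\begin{equation*}
g(\rho)\in L^1([0,T]\times\T^d)\qquad\text{and}\qquad e_k\leq C(1+M+M_k).
\end{equation*}
Fix $R>0$. By the second point of the lemma, $e_k\mathbf 1_{\{M_k\leq R\}}\to0$
almost everywhere in $(0,T)$, and hence in $L^1(0,T)$ by dominated convergence.
On the remaining times,
\begin{equation*}
\int_{\{M_k>R\}}e_k\D t\leq\frac1R\int_0^Te_kM_k\D t\leq\frac CR .
\end{equation*}
Letting $k\to+\infty$ and then $R\to+\infty$, we obtain $e_k\to0$ in $L^1(0,T)$.
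The proof of Theorem~\ref{thm:main} is complete.\qed

\begin{thebibliography}{99}

\bibitem{ACM}
B.~Andreianov, C.~Canc\`es and A.~Moussa.
A nonlinear time compactness result and applications to discretization of
degenerate parabolic-elliptic PDEs. arXiv:1504.03891.

\bibitem{BGL}
D.~Bakry, I.~Gentil and M.~Ledoux.
\emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BC}
A.~Baradat and S.~Cherf.
A convergence rate for the entropic JKO scheme. arXiv:2604.08283.

\bibitem{BHS}
A.~Baradat, A.~Hraivoronska and F.~Santambrogio.
Using Sinkhorn in the JKO scheme adds linear diffusion.
arXiv:2502.12666, accepted in \emph{SIAM J. Math. Anal.}
(We refer to the arXiv text.)

\bibitem{CDPS}
G.~Carlier, V.~Duval, G.~Peyr\'e and B.~Schmitzer.
Convergence of entropic schemes for optimal transport and gradient flows.
\emph{SIAM J. Math. Anal.}, 49:1385--1418, 2017.

\bibitem{CCG}
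G.~Clerc, G.~Conforti and I.~Gentil.
On the variational interpretation of local logarithmic Sobolev inequalities.
arXiv:2011.05207.

\bibitem{Fortet}
R.~Fortet.
R\'esolution d'un syst\`eme d'\'equations de M.~Schr\"odinger.
\emph{J. Math. Pures Appl.}, 19:83--105, 1940.

\bibitem{GLR}
I.~Gentil, C.~L\'eonard and L.~Ripani.
About the analogy between optimal transport and minimal entropy.
arXiv:1510.08230.

\bibitem{JKO}
R.~Jordan, D.~Kinderlehrer and F.~Otto.
The variational formulation of the Fokker--Planck equation.
\emph{SIAM J. Math. Anal.}, 29:1--17, 1998.

\bibitem{Leonard}
C.~L\'eonard.
A survey of the Schr\"odinger problem and some of its connections with optimal
transport. \emph{Discrete Contin. Dyn. Syst.}, 34:1533--1574, 2014.

\bibitem{LLO}
W.~Li, S.~Liu and S.~Osher.
A kernel formula for regularized Wasserstein proximal operators.
arXiv:2301.10301.

\bibitem{MMS}
D.~Matthes, R.~J.~McCann and G.~Savar\'e.
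A family of nonlinear fourth order equations of gradient flow type.
\emph{Comm. Partial Differential Equations}, 34:1352--1397, 2009.

\bibitem{Moussa}
A.~Moussa.
Some variants of the classical Aubin--Lions lemma. arXiv:1401.7231.

\bibitem{Peyre}
G.~Peyr\'e.
Entropic approximation of Wasserstein gradient flows.
\emph{SIAM J. Imaging Sci.}, 8:2323--2351, 2015.

\bibitem{RS}
R.~Rossi and G.~Savar\'e.
Tightness, integral equicontinuity and compactness for evolution problems in
Banach spaces. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 2:395--431, 2003.

\end{thebibliography}

\end{document}
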